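\documentclass[12pt,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact traveling waves of 1D parabolic-parabolic models of chemotaxis for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three 1D parabolic-parabolic chemotaxis systems for which exact traveling waves are known at special parameter values. In the scale-invariant cases we give all zero-flux waves, for arbitrary parameters, by a Bessel function or by one explicit series that converges along the whole wave. We also classify the bounded zero-flux waves of the first system and all bounded waves of the second, decide when the third has bounded waves, and obtain exact periodic waves.
\end{abstract}

\keywords{parabolic-parabolic system, exact solution, traveling wave, Pick function, Patlak-Keller-Segel model}

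\maketitle

\section{Introduction}

This paper deals with three systems that describe chemotaxis, the drift of cells along the gradient of a chemical. Our purpose is to find their bounded traveling waves without imposing relations between the coefficients.

The systems go back to Patlak \cite{P} and to Keller and Segel \cite{KS}; see the reviews \cite{HP,Wang}. After rescaling, the cell density $u$ and the concentration $v$ obey
\[
u_t-u_{xx}+\big(u\,\phi(v)_x\big)_x=0,\qquad v_t-\alpha v_{xx}-f(u,v)=0,
\]
where $\phi$ is the sensitivity function and $f$ describes the chemical kinetics. For profiles depending on $y=x-ct$ this becomes
\begin{equation}\label{tw}
u'+cu-u\,\phi(v)'+\lambda=0,\qquad \alpha v''+cv'+f(u,v)=0,
\end{equation}
where the constant $\lambda$ is, up to sign, the cell flux in the moving frame.

Shubina \cite{S}, continuing \cite{S1,S2}, integrated (\ref{tw}) for the three choices of $\phi$ and $f$ treated below. The first model was solved for $\lambda=0$ when either $\eta=1$, or $b=0$ and the coefficients satisfy relation (\ref{sym}) below. The other two were solved for $\alpha=2$ under further conditions, and the solutions found for them are unbounded or change sign. We go beyond these results as follows.
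\begin{itemize}
\item For $\lambda=0$ we give an exact formula for every wave of the first model with $\beta b=0$ and of the second model (Theorems \ref{T1} and \ref{T4}). No relation between the coefficients is needed. The key step is to show that the phase curve is a Pick function.
\item For $\lambda=0$ and $\beta b\ne0$ we give a necessary and sufficient condition for existence in the first model, and prove uniqueness, for every $\eta>0$ (Theorem \ref{T2}).
\item For $\lambda\neq0$ we classify the waves of the second model and find its threshold speed. We also give an existence criterion for the third model and exact periodic waves of the first (Theorems \ref{T3}--\ref{T5}).
\end{itemize}

Throughout, $\alpha,\eta>0$, $\beta,b\in\mathbb R$ and $\sigma=\pm1$. We consider moving waves, so by reflection $c>0$. We put $J=-\lambda$, $\bar u=J/c$ and $\gamma=-\beta$, and $K$ denotes various positive constants. A \emph{wave} is a bounded nonconstant classical solution of (\ref{tw}) on $\mathbb R$ with $u\ge0$, $u\not\equiv0$ and $\phi(v)$ finite everywhere. It is \emph{positive} if also $v\ge0$. No limits at infinity are assumed. We use three elementary facts.

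(F1) Since $v$ and $\alpha v''+cv'$ are bounded, so are $v'$ and $v''$. Hence $v'\to0$ at any end where $v$ converges.

(F2) We have $(ue^{cy-\phi(v)})'=Je^{cy-\phi(v)}$, and $\phi(v)$ is bounded above. Hence $J\ge0$ and $u>0$. If $J=0$, then $u=Ce^{-cy+\phi(v)}$ with $C>0$, so $u(+\infty)=0$ and $\phi(v)\to-\infty$ as $y\to-\infty$.

(F3) Let $g$ and $v$ be bounded, with $\alpha v''+cv'-\beta v+g=0$. If $\beta\ne0$, then $v=G*g$ with an exponentially decaying Green function $G$. For $\beta>0$ we have $G>0$ and $|G'|\le KG$, and for $-c^2/4\alpha\le\beta<0$ we have $G\le0$. If $\beta=0$, then $\alpha v'(y)=-\int_0^\infty e^{-c\omega/\alpha}g(y-\omega)\,d\omega$. In all cases $g(+\infty)=0$ implies that $v'$ and $\beta v$ vanish at $+\infty$.

\section{Signal-dependent sensitivity model}

Here $\phi=\eta\ln|v+b|$ and $f=\sigma u-\beta v$. For $b=0$, $\sigma=-1$, the existence of zero-flux waves and their reduction to an equation of Fisher type are known \cite{NI,Wang}. For $b=0$, $\sigma=1$, profiles supported on an interval or a half-line are constructed in \cite{CGPS}; these are not waves in our sense. The system is
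\begin{equation}\label{m1}
u_t-u_{xx}+\eta\Big(\frac{uv_x}{v+b}\Big)_x=0,\qquad v_t-\alpha v_{xx}-\sigma u+\beta v=0.
\end{equation}
Put $V=|v+b|=\varepsilon(v+b)$, $\varepsilon=\pm1$. For $\lambda=0$, (F2) gives $u=Ce^{-cy}V^\eta$ and
\begin{equation}\label{V}
\alpha V''+cV'-\beta V+\varepsilon\beta b+\varepsilon\sigma u=0,\qquad V(-\infty)=0.
\end{equation}

\subsection{$\lambda=0$, $\beta b=0$}

Now (\ref{V}) is the case $p=\eta-1$, $\varsigma=\varepsilon\sigma$ of
\begin{equation}\label{EF}
\alpha V''+cV'-\beta V+\varsigma Ce^{-cy}V^{1+p}=0,\qquad p>-1,\quad \varsigma=\pm1 .
\end{equation}
We call a solution \emph{admissible} if $V>0$ and both $V$ and $e^{-cy}V^{1+p}$ are bounded. Let us show that this requires
\begin{equation}\label{nec}
\varsigma=-1,\qquad p\ge0,\qquad -\frac{c^2}{4\alpha}\le\beta\le0 .
\end{equation}
The function $E=\frac\alpha2V'^2-\frac\beta2V^2+\frac{\varsigma C}{p+2}e^{-cy}V^{p+2}$ vanishes at both ends by (F1) and (F3). If $\varsigma=1$, then $E'=-cV'^2-\frac{cC}{p+2}e^{-cy}V^{p+2}<0$, which is impossible. So $\varsigma=-1$. Then $\beta>0$ would give $V<0$ by (F3).

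Suppose $p<0$. Then $\alpha V''+cV'\ge V^{1+p}$ near $-\infty$. For small $\kappa>0$ the function $\bar V=\kappa(y-y_1)_+^{-2/p}$ satisfies the opposite inequality for $y\le y_1+1$. Choose $y_1$ so far to the left that $V(y_1+1)\le\kappa$. Since $V-\bar V$ cannot have a positive maximum on $(-\infty,y_1+1)$, we get $V(y_1)\le0$, a contradiction. So $p\ge0$, and $e^{-cy}V^p\to0$ at $+\infty$. By Sturm comparison, $V$ would change sign if $c^2+4\alpha\beta<0$. This proves (\ref{nec}), which we now assume.

\subsubsection{$p=0$}

The equation is linear and reduces to the modified Bessel equation. The solution $I_\nu$ is unbounded as $y\to-\infty$, which leaves
\begin{equation}\label{bes}
V=Az^{1/\alpha}K_\nu(z),\qquad z=\frac2c\sqrt{\frac C\alpha}\,e^{-cy/2},\qquad \nu=\frac1\alpha\sqrt{1+\frac{4\alpha\beta}{c^2}},
\end{equation}
with $A>0$. It is admissible because $0\le\nu\le1/\alpha$. The case $\alpha=2$ appears in \cite{S}.

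\subsubsection{$p>0$}

Let $k_1\le k_2\le0$ be the roots of $\alpha k^2+ck-\beta$, and put
\[
L=\frac cp-k_2,\qquad M=\frac cp-k_1,\qquad \xi=\frac{Ce^{-cy}V^p}{\alpha LM},\qquad \rho=\frac{V'}V-\frac cp .
\]
Then $0<L\le M$ and
\begin{equation}\label{pl}
\xi'=p\xi\rho,\qquad \rho'=LM\xi-(\rho+L)(\rho+M).
\end{equation}
The point $(\xi,\rho)=(1,0)$ is a saddle. Its unstable direction has slope $r_1$, the positive root of
\begin{equation}\label{r1}
pr_1^2+(L+M)r_1=LM .
\end{equation}

The function $Z=\xi^{1/p}$ solves $Z''+(L+M)Z'+LMZ(1-Z^p)=0$, and $Z(+\infty)=0$ for admissible $V$. If $Z>1$ somewhere, then $Z>1$ and $Z'<0$ at some point. To the left of that point $Z'<0$ and $Z''\ge LMZ(Z^p-1)$, so $Z$ blows up at a finite $y$. Hence $0<Z\le1$. The energy $\frac12Z'^2+LM(\frac{Z^2}2-\frac{Z^{p+2}}{p+2})$ decreases strictly to zero, so $Z(-\infty)=1$. Thus every admissible solution lies on the branch $\xi<1$ of the unstable manifold.

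At a point where $\rho'=0$ we have $\rho''=pLM\xi\rho$. Hence on each branch $\rho$ and $\rho'$ keep a common sign. On the branch $\xi<1$ we have $(\rho+L)(\rho+M)>0$, so the orbit decreases to the equilibrium $(0,-L)$. On the other branch $0<\rho<\sqrt{LM\xi}$ and $\xi$ increases to $\infty$. The unstable manifold of an analytic saddle is analytic. It is therefore the graph of a real-analytic function $\rho(\xi)$ on $(0,\infty)$, with $\rho_\xi>0$ and $\rho(0+)=-L$.

Conversely, the branch $\xi<1$ gives an admissible solution. Indeed, $V'/V$ decreases from $c/p$ to $k_2\le0$. If $k_2=0$, then $M>L$, the point $(0,-L)$ is hyperbolic, and $V'/V$ tends to zero exponentially. So $V$ and $\xi V$ are bounded.

We shall expand $\rho$ at the saddle. This is Majorana's idea for the Thomas--Fermi equation \cite{Esp,Eng}. The difficulty is to prove that the series reaches the other end of the wave. For $p=1$ this follows from Neveu's branching-process representation of the Fisher front \cite{Nev,Mai}; explicit bounds for that front are given in \cite{GGT}. The next lemma settles the question for every $p>0$.

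\begin{lemma}\label{pick}
The function $\rho(\xi)$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$, and $\im\rho>0$ for $\im\xi>0$.
\end{lemma}

\emph{Proof.} As a function of $\zeta=\ln\xi=\ell+i\theta$, $\rho$ satisfies
\begin{equation}\label{cx}
p\rho\rho_\zeta=LMe^\zeta-(\rho+L)(\rho+M).
\end{equation}
Fix $\theta_1\in(0,\pi)$. We continue $\rho$ into rectangles $|\ell|\le N$, $0\le\theta\le\theta_1$.

\emph{The vertical sides.} As $\ell\to-\infty$ we have $\rho\to-L$, and $-L$ is a nonzero constant solution of (\ref{cx}) with $e^\zeta$ replaced by $0$. By continuous dependence, for large $N$ the solution continues along the left side, with $\re\rho<0$.

On the right, $Y=\rho e^{-\zeta/2}$ satisfies
\[
pYY_\zeta=LM-\tfrac p2Y^2-(Y+Le^{-\zeta/2})(Y+Me^{-\zeta/2}).
\]
For real $\zeta>0$ we have $0<Y<\sqrt{LM}$, so $\frac p2(Y^2)_\ell+(1+\frac p2)Y^2=LM+O(e^{-\ell/2})$. Hence $Y\to Y_\infty=\sqrt{2LM/(p+2)}$, which is a constant solution of the limiting equation. For large $N$ the solution therefore continues along the right side, with $\rho=Y_\infty e^{\zeta/2}(1+o(1))$. Since $\theta_1<\pi$, we have $\re\rho>0$ there. Fix such an $N$.

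\emph{The top side.} Let $\theta_0$ be the supremum of those $h\le\theta_1$ for which $\rho$ is holomorphic near the closed rectangle of height $h$, with $\im\rho>0$ for $0<\theta\le h$. Since $\rho_\ell>0$ on the real axis, $\theta_0>0$. By (\ref{cx}), $|(\rho^2)_\zeta|\le K(1+|\rho^2|)$. So $\rho^2$ is bounded and Lipschitz below the height $\theta_0$, and $\rho$ extends continuously to the top side $\theta=\theta_0$, with $\im\rho\ge0$. Let $\zeta_0$ be a point of this side.

Suppose $\rho(\zeta_0)=0$. Then $\zeta_0$ is not a corner, and
\[
\rho^2=\kappa(\zeta-\zeta_0)(1+o(1)),\qquad \kappa=2LM(e^{\zeta_0}-1)/p,\qquad 0<\arg\kappa<\pi .
\]
On a small lower half-circle around $\zeta_0$, the argument of $\kappa(\zeta-\zeta_0)$ runs over $(\arg\kappa-\pi,\arg\kappa)$, which contains $0$. Hence $\rho^2>0$ at an interior point of the rectangle, contrary to $\im\rho>0$.

Thus $\rho\ne0$ on the top side, and (\ref{cx}) continues $\rho$ holomorphically across it. Suppose $\rho(\zeta_0)$ is real. Then
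\[
p\,\im\rho_\zeta(\zeta_0)=LM\,\im e^{\zeta_0}/\rho(\zeta_0).
\]
So $\im\rho<0$ just to the left of $\zeta_0$ if $\rho(\zeta_0)>0$, and just to the right if $\rho(\zeta_0)<0$. Because of the signs of $\re\rho$ on the vertical sides, these points belong to the top side even when $\zeta_0$ is a corner. This contradicts $\im\rho\ge0$.

Hence $\im\rho>0$ on the top side, and the rectangle can be enlarged unless $\theta_0=\theta_1$. It remains to let $N\to\infty$ and $\theta_1\to\pi$, and to reflect in the real axis. $\square$

We now use Nevanlinna's representation \cite[Theorem 6.2]{SSV}. A function that is nonnegative on $(0,\infty)$, has a finite limit at $0+$, is holomorphic off $(-\infty,0]$ and preserves the upper half-plane has the form
\[
c_0+c_1\xi+\int_{(0,\infty)}\frac{\xi}{\xi+\omega}\,d\mu(\omega),\qquad c_0,c_1\ge0,\quad\mu\ge0 .
\]
For $\rho+L$ we have $c_0=c_1=0$, since $\rho(0+)=-L$ and $\rho=O(\sqrt\xi)$ at infinity. Put $s=1-\xi$ and $R(s)=-\rho$. As $\rho(1)=0$,
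\begin{equation}\label{R}
R(s)=\sum_{n\ge1}r_ns^n,\qquad r_n=\int\frac{\omega\,d\mu(\omega)}{(1+\omega)^{n+1}},\qquad\sum_{n\ge1}r_n=L .
\end{equation}
So the $r_n$ are positive and decreasing, and the series converges uniformly on $[0,1]$.

The measure $\mu$ is not needed to compute the coefficients. By (\ref{pl}),
\begin{equation}\label{Rode}
p(1-s)RR_s=R^2-(L+M)R+LMs ,
\end{equation}
which gives (\ref{r1}) and, for $n\ge2$,
\begin{equation}\label{rec}
r_n=\frac{(2+pn)\sum_{i=1}^{n-1}r_ir_{n-i}-p(n+1)\sum_{i=2}^{n-1}r_ir_{n+1-i}}{2\,[L+M+p(n+1)r_1]} .
\end{equation}
To recover $y$, we use $s'=p(1-s)R$ and eliminate $1/R$ by (\ref{Rode}):
\[
pLM\,\frac{dy}{ds}=\frac{M}{s(1-s)}+\frac1s\,\frac{L-R}{1-s}+\frac{pR_s}{s}.
\]
Here $(L-R)/(1-s)=\sum_{n\ge0}T_ns^n$, where $T_n=L-r_1-\dots-r_n>0$. Termwise integration and (\ref{r1}) give, for $0<s<1$,
\begin{equation}\label{sol}
\begin{aligned}
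y(s)&=y_0+\frac{\ln s}{pr_1}-\frac{\ln(1-s)}{pL}+\sum_{n\ge1}a_ns^n,\qquad a_n=\frac{T_n+p(n+1)r_{n+1}}{pLM\,n},\\
V(s)&=A\,e^{cy(s)/p}(1-s)^{1/p},\qquad Ce^{-cy}V^p=\alpha LM(1-s),
\end{aligned}
\end{equation}
with $A^p=\alpha LM/C$. The $a_n$ are positive and decreasing. We have proved the following.

\begin{theorem}\label{T1}
Equation (\ref{EF}) has an admissible solution if and only if (\ref{nec}) holds. All admissible solutions are given by (\ref{bes}) for $p=0$, and by (\ref{r1}), (\ref{rec}), (\ref{sol}) for $p>0$. The series in (\ref{sol}) converges for $0<s<1$, and $y(s)$ increases from $-\infty$ to $+\infty$. The remainder after $N$ terms lies between $0$ and $a_{N+1}s^{N+1}/(1-s)$.

Consequently, for $\lambda=0$ and $\beta b=0$, system (\ref{m1}) has a wave if and only if $\eta\ge1$ and $-c^2/4\alpha\le\beta\le0$. All its waves are $v=-b-\sigma V$, $u=Ce^{-cy}V^\eta$, with $p=\eta-1$.
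\end{theorem}

In particular, these waves are positive for $\sigma=-1$, $b\le0$. If $M=(1+p/2)L$, then $R=L(1-\sqrt{1-s})$ solves (\ref{Rode}), and (\ref{sol}) sums to $V=Ae^{cy/p}(1+e^{pL(y-y_1)/2})^{-2/p}$. This corresponds to the front of Ablowitz and Zeppetella \cite{AZ} and Kaliappan \cite{Kal}. For $p=\eta-1$ the condition reads
\begin{equation}\label{sym}
\beta=\frac{(\alpha-2)(\alpha+\eta+1)c^2}{\alpha(\eta+3)^2},
\end{equation}
which is exactly the relation imposed in \cite{S}. The hypergeometric solutions found there under (\ref{sym}) have $\varsigma=1$ and cover only a bounded interval of $y$, in agreement with (\ref{nec}).

\subsection{$\lambda=0$, $\beta b\neq0$}

By (F3), $v(+\infty)=0$, so $\varepsilon b=B$, where $B=|b|$. Integrating (\ref{V}) over $[y-1,y]$ and letting $y\to-\infty$ gives $\varepsilon\sigma\int_{y-1}^yu\to-\beta B$. Hence $\sigma\beta b<0$ is necessary, and then
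\begin{equation}\label{Vb}
\alpha V''+cV'+\beta(B-V)=\operatorname{sgn}(\beta)\,Ce^{-cy}V^\eta .
\end{equation}
A translation changes only $C$, so we keep $C$ fixed.

\subsubsection{$\beta>0$}

The function $0$ is a subsolution. If $CK^\eta\ge(\alpha c^2/\eta^2+c^2/\eta+\beta)B$, then $\min(B,Ke^{cy/\eta})$ is a supersolution. Solving on $[-n,n]$ and letting $n\to\infty$, we get a solution between them, so $u$ is bounded. This solution has no zero, since at a zero we would have $\alpha V''=-\beta B<0$. The difference of two waves vanishes at both ends and has no positive maximum, so the wave is unique.

For $\eta=1$, variation of constants gives, with $z$ and $\nu$ as in (\ref{bes}),
\begin{equation}\label{mod}
V=\frac{4\beta B}{\alpha c^2}\,z^{1/\alpha}\Big[K_\nu(z)\int_0^z\frac{I_\nu(\omega)\,d\omega}{\omega^{1+1/\alpha}}+I_\nu(z)\int_z^\infty\frac{K_\nu(\omega)\,d\omega}{\omega^{1+1/\alpha}}\Big].
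\end{equation}

\subsubsection{$\beta=-\gamma<0$}

\emph{Existence.} Along solutions of (\ref{Vb}),
\[
H=\frac\alpha2V'^2+\frac\gamma2V^2-\gamma BV+\frac{uV}{\eta+1}\qquad\text{satisfies}\qquad H'=-cV'^2-\frac{c\,uV}{\eta+1}.
\]
Take a solution with $V=V'=0$ at $y=-n$. It becomes positive, and $H<0$ afterwards. This inequality prevents $V$ from returning to zero and gives
\[
V<2B,\qquad u<(\eta+1)\gamma B,\qquad \alpha V'^2<2\gamma BV .
\]
A subsequence converges, as $n\to\infty$, to a bounded solution on $\mathbb R$ with $V\ge0$ and $H\le0$. If $V(y_1)=0$, then $H\equiv0$ and hence $V\equiv0$ on $(-\infty,y_1]$, which contradicts (\ref{Vb}). So this limit is a wave.

\emph{Uniqueness.} Every wave has $H(-\infty)=0$, so it obeys the same bounds. Put
\[
V=\epsilon Y,\qquad \epsilon=(\gamma B/C)^{1/\eta}e^{cy/\eta},\qquad \tau^2=\frac{4\eta^2\gamma B}{\alpha c^2\epsilon}.
\]
With a dot denoting $d/d\tau$, equation (\ref{Vb}) becomes
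\[
\ddot Y-\frac{d_1}\tau\dot Y+\frac{d_2}{\tau^2}Y+Y^\eta-1=0,
\]
where $d_1=3+2\eta/\alpha$ and $d_2$ is a constant. The bounds above show that $Y$ and $\dot Y$ are bounded as $\tau\to\infty$. Let $X=Y-1$, $\mathcal E=X^2+\dot Y^2$ and
\[
F=\frac12\dot Y^2+\int_1^Y(\omega^\eta-1)\,d\omega+\frac{d_2(Y^2-1)}{2\tau^2}-\frac{X\dot Y}\tau .
\]
Then
\[
\dot F=\frac{(d_1-1)\dot Y^2+X(Y^\eta-1)}\tau-\frac{(d_1-1)X\dot Y}{\tau^2}-\frac{d_2X}{\tau^3}.
\]
Both $X(Y^\eta-1)$ and the integral in $F$ are comparable to $X^2$. Hence, for large $\tau$ and some $\delta>0$,
\[
\dot F\ge\delta\mathcal E/\tau-K\tau^{-5},\qquad \delta\mathcal E-K\tau^{-4}\le F\le K(\mathcal E+\tau^{-4}).
\]
So $\dot F\ge\delta_1F/\tau-K\tau^{-5}$ for some $\delta_1>0$. Since $F$ is bounded, integrating $(\tau^{-\delta_1}F)^{\textstyle\cdot}$ up to infinity gives $F\le K\tau^{-4}$. Thus $\mathcal E=O(\tau^{-4})$.

The difference $D$ of two such solutions therefore satisfies $\ddot D-d_1\dot D/\tau+(\eta+O(\tau^{-2}))D=0$. The quantity $\mathcal D=\dot D^2+\eta D^2$ obeys $\dot{\mathcal D}\ge-K\tau^{-2}\mathcal D$ and tends to zero. Hence $D\equiv0$.

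\subsubsection{The sign of $v$}

Since $v(-\infty)=-b$, a positive wave needs $b<0$. Then $v=B-V$ and $\sigma=\operatorname{sgn}\beta$, so (F3) gives $v>0$ whenever $\beta\ge-c^2/4\alpha$.

For $\beta<0$ and $\alpha\le1/2$ no condition on $c$ is needed. Let $\Phi(v)=\int_0^v(B-\omega)^\eta d\omega$ and
\[
W=e^{cy/\alpha}\Big[\frac\alpha2v'^2+\frac c2vv'+\frac\gamma2v^2-Ce^{-cy}\Phi(v)\Big].
\]
Then $W(-\infty)=0$ and
\[
W'=cCe^{cy/\alpha-cy}\Big[\frac{v\Phi_v}{2\alpha}-\Big(\frac1\alpha-1\Big)\Phi\Big].
\]
This is negative while $v>0$, because $v\Phi_v<\Phi$ and $\frac1{2\alpha}\le\frac1\alpha-1$. At a first zero of $v$ we would have $W\ge0$, so there is none. We have proved:

\begin{theorem}\label{T2}
Let $\lambda=0$ and $\beta b\ne0$. For all $\alpha,\eta,c>0$, system (\ref{m1}) has a wave if and only if $\sigma\beta b<0$. The wave is unique up to translation, and $v(-\infty)=-b$, $v(+\infty)=0$. It is positive if $b<0$ and either $\beta\ge-c^2/4\alpha$ or $\alpha\le1/2$. It is not positive if $b>0$.
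\end{theorem}

The Lommel-function solution of \cite{S} is the case $\eta=1$, $-c^2/4\alpha\le\beta<0$. The fronts with $\beta>0$, among them (\ref{mod}), do not occur there.

\subsection{$\lambda\neq0$}

We begin with an obstruction that holds for any increasing sensitivity. Related conditions on $\phi$ and $f$ are discussed in \cite{HS}.

\begin{lemma}\label{lyap}
Let $J>0$, and let $I$ be a compact interval. Suppose that $\phi\in C^2(I)$, $\phi_v>0$, $f\in C^1$, $f_u\ge0$, and that $f(\bar u,\cdot)$ has at most one zero in $I$. Then (\ref{tw}) has no wave with $v(\mathbb R)\subset I$.
\end{lemma}

\emph{Proof.} The bounded function $w=ue^{-\phi(v)}$ solves $w'+cw=Je^{-\phi(v)}$. Hence
\begin{equation}\label{avg}
w(y)=\bar u\int_0^\infty ce^{-c\omega}e^{-\phi(v(y-\omega))}d\omega=\bar u\,e^{-\phi(m(y))}
\end{equation}
for some $m(y)\in I$, and $w'=J(e^{-\phi(v)}-e^{-\phi(m)})$ has the sign of $m-v$. Fix $m_0\in I$ and put
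\[
\mathcal L=\frac\alpha2v'^2+\int_m^vf(we^{\phi(\omega)},\omega)\,d\omega+\int_{m_0}^mf(\bar u,\omega)\,d\omega .
\]
In $\mathcal L'$ the terms with $m'$ cancel, and
\[
\mathcal L'=-cv'^2+w'\int_m^vf_u(we^{\phi(\omega)},\omega)\,e^{\phi(\omega)}d\omega\le-cv'^2 .
\]
So $v'\in L^2$. As $v''$ and $v'''$ are bounded, $v'$ and $v''$ vanish at both ends. By (\ref{avg}), $m-v\to0$ and $u\to\bar u$, and hence $f(\bar u,v)\to0$. Therefore $v$ and $m$ tend at both ends to the only zero of $f(\bar u,\cdot)$. Thus $\mathcal L(-\infty)=\mathcal L(+\infty)$, and the solution is constant. $\square$

\subsubsection{$b\ge0$}

Consider a positive wave with $J>0$. We exclude four cases.
\begin{itemize}
\item If $\sigma=1$ and $\beta>0$, then $v=G*u$, so $|v'|\le Kv$ and $u'\ge J-Ku$. Hence $u\ge J/K$ on $\mathbb R$. Then $v$ is bounded away from zero, and Lemma \ref{lyap} applies.
\item If $\sigma=-1$ and $\beta>0$, then $v=-G*u<0$.
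\item If $\sigma=1$ and $\beta<0$, then $(\alpha v'+cv)'=-(u+\gamma v)$. So $u$ and $v$ are integrable, and $v,v'$ vanish at both ends. This gives $\int(u+\gamma v)=0$, which is impossible.
\item If $\beta=0$, then $u$ is integrable and $v$ is monotone. At the end where $v$ tends to its supremum, $\phi(v)'\to0$, so $u\to\bar u>0$. This is a contradiction.
\end{itemize}

There remains $\sigma=-1$, $\beta=-\gamma<0$. Linearizing (\ref{tw}) at the constant state $(\bar u,\bar v)$, $\bar v=\bar u/\gamma$, gives the characteristic equation
\[
\alpha k^3+c(1+\alpha)k^2+(c^2+\gamma-\chi)k+c\gamma=0,\qquad \chi=\bar u\,\phi_v(\bar v).
\]
When
\begin{equation}\label{hopf}
\chi=c^2+\frac\gamma{1+\alpha},
\end{equation}
the roots are $\pm i\sqrt{\gamma/(1+\alpha)}$ and $-c(1+\alpha)/\alpha$. The Hurwitz determinant $c(1+\alpha)[c^2+\frac\gamma{1+\alpha}-\chi]$ has a simple zero there, both in $c$ and in $\chi$. So the imaginary pair crosses the axis transversally. By Hopf's theorem \cite{GH}, there are nonconstant periodic solutions arbitrarily close to $(\bar u,\bar v)$, for parameter values close to (\ref{hopf}). In the present model $\chi=\eta\gamma\bar v/(\bar v+b)$. If $\eta(1+\alpha)>1$, we can satisfy (\ref{hopf}) by taking $\bar v$ large and then choosing $c$.

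\subsubsection{$b<0$}

Here there are exact periodic waves of finite amplitude. Let $B=-b$ and
\begin{equation}\label{par}
\sigma=-1,\quad \beta=-\gamma<0,\quad \eta>1,\quad \alpha=\frac{\eta-1}{\eta+1},\quad c^2=\frac{\gamma(\eta^2-1)}\eta,\quad \bar u=\frac{(2\eta-1)\gamma B}\alpha .
\end{equation}
For small $\kappa>0$, the bracket in
\begin{equation}\label{per}
\frac\alpha2V'^2=V\Big[\frac{\gamma V}{2\eta}-\gamma B-\kappa V^\eta\Big]
\end{equation}
has two simple positive zeros. Let $V$ be the periodic solution oscillating between them, and put
\begin{equation}\label{peru}
v=B+V,\qquad u=cV'+U(V),\qquad U(V)=\frac{\gamma(\eta+1)}\eta V-(\eta+1)\kappa V^\eta .
\end{equation}
Differentiating (\ref{per}) gives the second equation of (\ref{tw}). The first equation, multiplied by $V$, becomes
\[
V'\big(VU_V-\eta U+c^2V\big)+c\big(VV''-\eta V'^2+VU-\bar uV\big)=0,
\]
and both parentheses vanish by (\ref{par}) and (\ref{per}). Finally, $ue^{cy}V^{-\eta}$ is increasing and vanishes at $-\infty$, so $u>0$.

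For $\eta=2$ we have $\alpha=1/3$ and $c^2=3\gamma/2$. For any modulus $0<k<1$ the wave is
\[
v=B+\frac{4B(2-k^2)}{1-k^2}\operatorname{dn}^2\!\Big(y\sqrt{\frac{3\gamma}{8(2-k^2)}},\,k\Big),\qquad u=\tfrac13v''+cv'+\gamma v .
\]

\begin{theorem}\label{T3}
Let $\lambda\ne0$. For $b\ge0$, system (\ref{m1}) has no positive wave unless $\sigma=-1$ and $\beta<0$. In that case it has positive periodic waves, for suitable $c$ and $\lambda$, whenever $\eta(1+\alpha)>1$. For $b<0$ and the parameters (\ref{par}), formulas (\ref{per}), (\ref{peru}) give a one-parameter family of exact positive periodic waves.
\end{theorem}

\section{Logarithmic sensitivity}

Now $\phi=\eta\ln v$, $v>0$, and $f=\sigma uv-\beta v$. Zero-flux waves are reviewed in \cite{Wang}. In the variable $v_x/v$ the model is a system of viscous conservation laws, whose fronts were studied in \cite{LW}. Neither of the two solutions found in \cite{S} is a wave in our sense. The system is
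\begin{equation}\label{m2}
u_t-u_{xx}+\eta\Big(\frac{uv_x}v\Big)_x=0,\qquad v_t-\alpha v_{xx}-\sigma uv+\beta v=0 .
\end{equation}

If $\lambda=0$, then $u=Ce^{-cy}v^\eta$, and $v$ is an admissible solution of (\ref{EF}) with $p=\eta$, $\varsigma=\sigma$. So Theorem \ref{T1} gives all such waves.

Let $J>0$. With $q=v'/v$ and $P(q)=\alpha q^2+cq-\beta$, equations (\ref{tw}) read
\begin{equation}\label{qu}
\alpha q'=-\sigma u-P(q),\qquad u'=J-(c-\eta q)u .
\end{equation}
The function $q$ is bounded, since it solves on all of $\mathbb R$ a Riccati equation with bounded coefficients. Hence $u'\ge J-Ku$, and $u$ is bounded away from zero.

Suppose first that $\sigma=1$. The function
\[
E=\frac\alpha2v'^2-\frac\beta2v^2+\frac{uv^2-c\alpha vv'-c^2v^2/2}{\eta+2}
\]
satisfies
\[
E'=-c\Big(1+\frac\alpha{\eta+2}\Big)v'^2-\frac{c(\beta-\bar u)}{\eta+2}\,v^2 .
\]
If $\bar u<\beta$, then $v\in H^1(\mathbb R)$, so $E$ vanishes at both ends and $v\equiv0$. If $\bar u\ge\beta$, we use
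\[
\Lambda=\alpha q-\frac{\bar u}c\ln u+\Big(c+\frac{\eta\bar u}c\Big)\ln v,\qquad \Lambda'=\beta-\bar u-\alpha q^2-\frac{(u-\bar u)^2}u .
\]
Since $\Lambda$ is bounded above, $\Lambda'$ is integrable near $-\infty$. Hence $\bar u=\beta$ and $(q,u)\to(0,\bar u)$ as $y\to-\infty$. This equilibrium is a sink, with trace $-c-c/\alpha$ and determinant $(c^2+\eta\bar u)/\alpha$. So the solution is constant, and there are no waves for $\sigma=1$.

Now let $\sigma=-1$. The equilibria of (\ref{qu}) are given by $u=P(q)$ and
\[
Q(q):=(c-\eta q)P(q)=J .
\]
The pair $(q',u')$ solves a linear system with positive off-diagonal coefficients. So on a nonconstant orbit, once $q'u'\ge0$, the two derivatives keep a common strict sign.

Suppose $q'u'<0$ on a left half-line. Then the orbit tends at $-\infty$ to an equilibrium, where $c-\eta q=J/u>0$. The equation $u''=\eta uq'-(c-\eta q)u'$ shows that $|u'|$ decreases near $-\infty$, contrary to $u'(-\infty)=0$.

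Thus $q$ and $u$ are strictly monotone in the same direction and join two equilibria. Boundedness of $v$ requires $q(-\infty)\ge0\ge q(+\infty)$, so both decrease. Along the orbit $J/(c-\eta q)<u<P(q)$ and $c-\eta q>0$, that is, $Q>J$. The cubic $Q-J$ has a negative leading coefficient. It therefore has three real roots $q_1\le q_2<q_3$, and the orbit runs from $q_3$ to $q_2$. If $q_1=q_2=0$, then $\alpha|q'|<(Q-J)/(c-\eta q)=O(q^2)$, so $\int^\infty q=\infty$ and $v$ is unbounded. Hence a wave requires
\begin{equation}\label{roots}
q_1\le q_2<q_3,\qquad q_1<0,\qquad q_2\le0\le q_3 .
\end{equation}

Conversely, assume (\ref{roots}). Then $Q>0$ on $[q_2,q_3]$, so $c-\eta q>0$ there. The Jacobian determinant at an equilibrium is $Q_q/\alpha$. Thus $q_3$ is a saddle, and its unstable eigenvector has positive components. One unstable branch enters the region
\[
q_2<q<q_3,\qquad J/(c-\eta q)<u<P(q),
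\]
where $q',u'<0$. It stays there and ends at $q_2$. If an end value of $q$ is zero, that root is simple by (\ref{roots}), so $q$ approaches it exponentially. Hence $v=A\exp\int q$ is bounded.

It remains to find the speeds for which some $J\ge0$ gives a wave, when $\beta=-\gamma<0$. We have
\[
Q(q)-Q(0)=-q\,\big[\alpha\eta q^2+c(\eta-\alpha)q+\eta\gamma-c^2\big].
\]
If a wave exists, then $Q\le Q(0)$ at a negative point, namely $q_1$, or $k_2$ if $J=0$. So the bracket has a negative root. Conversely, if it has one, then (\ref{roots}) holds for $J=Q(0)$, or for a slightly smaller $J$ when $0$ is a double root of $Q-Q(0)$. The discriminant of the bracket is $c^2(\eta+\alpha)^2-4\alpha\eta^2\gamma$, which gives (\ref{speed}) below.

\begin{theorem}\label{T4}
System (\ref{m2}) has waves only if $\sigma=-1$, $\beta\le0$ and $\lambda\le0$. Assume these conditions. For given $c$ and $\lambda$, the wave is unique up to translation and multiplication of $v$ by a constant.
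\begin{itemize}
\item For $\lambda=0$ it exists if and only if $c\ge2\sqrt{\alpha\gamma}$. It is given by (\ref{sol}) with $p=\eta$, $v=V$ and $u=\alpha LM(1-s)$.
\item For $\lambda<0$ it exists if and only if the roots of $Q(q)=-\lambda$ are real and satisfy (\ref{roots}). Then $u$ decreases from $P(q_3)$ to $P(q_2)$.
\end{itemize}
For $\gamma>0$, a wave of speed $c$ exists for some $\lambda$ if and only if
\begin{equation}\label{speed}
c>\sqrt{\eta\gamma}\quad\text{when }\eta\le\alpha,\qquad c\ge\frac{2\eta\sqrt{\alpha\gamma}}{\eta+\alpha}\quad\text{when }\eta>\alpha .
\end{equation}
\end{theorem}

Both thresholds are smaller than $2\sqrt{\alpha\gamma}$. A background of cells ahead of the front therefore allows slower waves than a vacuum does.

\section{Linear sensitivity}

The last model, with $\phi=v$ and $f=\sigma u-\beta v$, includes the minimal model of chemotaxis \cite{HP}. Its traveling wave equations were integrated in \cite{S1,S} for $\alpha=2$, $\beta=0$. The system is
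\begin{equation}\label{m3}
u_t-u_{xx}+(uv_x)_x=0,\qquad v_t-\alpha v_{xx}-\sigma u+\beta v=0 .
\end{equation}
Since $\phi(v)$ is bounded, (F2) gives $J>0$. For $\sigma=1$, Lemma \ref{lyap} excludes waves for every $\beta$.

Let $\sigma=-1$ and $\beta\ge0$. Choose points $y_n$ with $v(y_n)\to\sup v$, $v'(y_n)\to0$ and $\limsup v''(y_n)\le0$. By (\ref{avg}), $\liminf u(y_n)\ge\bar u$. The equation $\alpha v''+cv'=u+\beta v$ then gives $\bar u+\beta\sup v\le0$. In the same way, $\bar u+\beta\inf v\ge0$. This is impossible for $\beta=0$, and it makes the solution constant for $\beta>0$.

For $\sigma=-1$ and $\beta<0$ we have $\chi=\bar u$ in (\ref{hopf}). So a Hopf bifurcation occurs for every fixed $c$ as $\bar u$ varies.

\begin{theorem}\label{T5}
System (\ref{m3}) has a wave if and only if $\sigma=-1$ and $\beta<0$. In that case it has positive periodic waves of every speed $c>0$.
\end{theorem}

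In particular, the integrable case $\alpha=2$, $\beta=0$ contains no bounded moving wave with $u\ge0$.

\section{Conclusion}

Formulas (\ref{bes}) and (\ref{sol}) give every zero-flux wave of the first model with $\beta b=0$, and of the second model, for all values of the coefficients. We have also classified the remaining zero-flux waves of the first model and all waves of the second, and decided when the third has waves.

Some questions remain open. The waves of Theorem \ref{T2} with $\eta\ne1$, and those of Theorem \ref{T4} with $\lambda\ne0$, are determined uniquely, but we give no general formula for them. In Theorem \ref{T2} the sign of $v$ is not settled when $b<0$, $\alpha>1/2$ and $\beta<-c^2/4\alpha$. For the first model with $\lambda\neq0$ we have not classified the case $b<0$, nor decided existence when $b\ge0$, $\sigma=-1$, $\beta<0$ and $\eta(1+\alpha)\le1$. The stability of the waves is not addressed here.

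\end{document}
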